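\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Quantizations and crystalline cohomology]{Hochschild cohomology of $p$-adic quantizations and crystalline cohomology}
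\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cA$ be a deformation quantization over the Witt vectors of an Azumaya algebra on a smooth symplectic variety $X$ of characteristic $p$. For $X$ affine and $p$ odd, Tikaradze identified the Hochschild cohomology of $\cA/p^n$ with de Rham--Witt forms. We treat arbitrary $X$ and all primes. For odd $p$, the d\'ecalage of the Hochschild cochain complex of $\cA$ is the de Rham--Witt complex of $X$. If $p>\dim X+1$, the Hochschild cohomology of $\cA/p^n$ is the crystalline cohomology of $X$. In dimension $2p+2$ the d\'ecalage cannot be omitted. For $p=2$ we give necessary and sufficient conditions on the symplectic form, both for the global comparison and for the affine theorem.
\end{abstract}

\vspace*{0.3in}

Fix a perfect field $\bk$ of any characteristic $p>0$, and write $W=W(\bk)$, $W_n=W/p^n$. Let $X$ be a smooth variety over $\bk$ of dimension $N>0$, not necessarily affine, with a symplectic form $\omega$. For a function $f$, let $\xi_f$ be the vector field with $\iota_{\xi_f}\omega=df$, and put $\{f,g\}=\xi_f(g)$. A \emph{quantization} of $X$ is a Zariski sheaf $\cA$ of $p$-torsion-free $W$-algebras with the following properties. It is the inverse limit of the sheaves $\cA_n=\cA/p^n$; the sheaf $\cA_1$ is an Azumaya algebra over $\cO_X$; and
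$$\tfrac1p[a,b]\bmod p=\{\bar a,\bar b\}$$
whenever the reductions $\bar a,\bar b$ lie in $\cO_X$. For affine $X$, a quantization $A$ in the sense of \cite{T} gives such a sheaf: for $f\in\cO(X)$ with a lift $\tilde f$, invert the central element $\tilde f^{p^{n-1}}$ of $A/p^n$.

Put $\cA^e=\cA\otimes_W\cA^{op}$ and consider the Hochschild cochain complex
$$\cC=R\sHom_{\cA^e}(\cA,\cA).$$
Quotients of complexes by $p^n$ are always derived. Thus $HH^*(\cA)=H^*(X,\cC)$ and $HH^*(\cA_n)=H^*(X,\cC/p^n)$. For affine $X$ the latter is the usual Hochschild cohomology of $\cA_n(X)$ over $W_n$. We denote by $W\Omega^\bullet_X$ the de Rham--Witt complex, which computes crystalline cohomology \cite{Il}. For a power $q$ of $p$, the d\'ecalage functor $L\eta_q$ sends a complex $M$ of $p$-torsion-free sheaves to the complex
$$(\eta_qM)^i=\{x\in q^iM^i: dx\in q^{i+1}M^{i+1}\}.$$
Maps of complexes are taken in the derived category of sheaves of $W$-modules on $X$, and are called multiplicative if they respect the products there. Our main result is the following.

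\begin{theorem}\label{main}
Let $p$ be odd and let $\cA$ be a quantization of $X$.
\begin{enumerate}
\item[(a)] There is a canonical multiplicative isomorphism $W\Omega^\bullet_X\simeq L\eta_p\,\cC$.
\item[(b)] If $p>N+1$, there is a canonical Frobenius-semilinear isomorphism $\cC\simeq W\Omega^\bullet_X$. In particular, for all $i$ and all $n\geq1$,
$$HH^i(\cA_n)\simeq H^i_{\crys}(X/W_n).$$
\end{enumerate}
\end{theorem}

Part (a) gives, in every dimension, maps $H^i_{\crys}(X/W)\to HH^i(\cA)$ with kernel and cokernel killed by $p^N$, and a ring isomorphism after inverting $p$. Theorem \ref{counter} below shows that (b) fails without a bound on $N$. In fact $\cC$, unlike $L\eta_p\cC$, is not determined by $(X,\omega)$.

For $p=2$ the answer depends on $C\omega$, where $C$ is the ($p^{-1}$-linear) Cartier operator. Let $F\colon HH^*(\cA_{n+1})\to HH^*(\cA_n)$ be induced by reduction, let $V\colon HH^*(\cA_n)\to HH^*(\cA_{n+1})$ be induced by multiplication by $p$, and let $d$ be the Bockstein differential of $HH^*(\cA_n)$.

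\begin{theorem}\label{two}
Let $p=2$ and let $\cA$ be a quantization of $X$.
\begin{enumerate}
\item[(a)] There is a canonical multiplicative Frobenius-semilinear map $W\Omega^\bullet_X\to L\eta_4\,\cC$. It is an isomorphism if and only if the form $\omega-C\omega$ is nondegenerate.
\item[(b)] Let $X=\spec Z$ be affine. There exist isomorphisms of graded rings $W_n\Omega^*_Z\simeq HH^*(\cA_n)$, $n\geq1$, commuting with $d,F,V$ if and only if $\omega$ is exact.
\end{enumerate}
\end{theorem}

Tikaradze \cite{T} proved that $HH^*(\cA_n)\simeq W_n\Omega^*_Z$ when $X=\spec Z$ is affine and $p$ is odd. This describes the cohomology sheaves of $\cC/p^n$, whereas Theorem \ref{main} concerns the complex itself. The centers had been computed by Stewart and Vologodsky \cite{SV}, including the case where $p=2$ and $\omega$ is exact. Our proof of the ``if'' part of Theorem \ref{two}(b) starts from their result and ends with the induction of \cite{T}. The other proofs use divided power versions of Fedosov's resolution \cite{Fe}. In characteristic zero that resolution was used to compare Hochschild and de Rham cohomology in \cite{WX,Do}. A related comparison for periodic cyclic homology is due to Petrov and Vologodsky \cite{PV}.

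We first recall three properties of the d\'ecalage \cite[\S6]{BMS}.
\begin{enumerate}
\item[(D1)] $L\eta_q$ is lax monoidal, it is the identity after inverting $p$, and $L\eta_{p^2}=L\eta_pL\eta_p$.
\item[(D2)] $(L\eta_pM)/p$ is naturally and multiplicatively isomorphic to the \emph{Bockstein complex} $(\cH^*(M/p),\beta)$, where $\beta$ is the Bockstein map.
\item[(D3)] If $M$ lies in degrees $[0,N]$ and $\cH^0(M)$ is $p$-torsion-free, there are maps $L\eta_qM\to M\to L\eta_qM$ whose composites in either order are $q^N$.
\end{enumerate}

For a bounded below complex $M$ of $\cA$-bimodules put $\cC(M)=R\sHom_{\cA^e}(\cA,M)$. This has a cup product when $M$ is a differential graded algebra receiving a map from $\cA$.

\begin{lemma}\label{hkr}
\textup{(i)} Let $M$ be a bimodule killed by $p$ on which the two actions of $\cO_X$ agree, and let $M^\natural\subset M$ be the centralizer of $\cA$. Then $\cH^i\cC(M)=\Lambda^iT_X\otimes M^\natural$, and this is an exact functor of $M$. In particular $\cH^*(\cC/p)=\Lambda^*T_X$ as algebras, a derivation of $\cA_1$ corresponding to its restriction to $\cO_X$.

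\textup{(ii)} The complexes $\cC$ and $L\eta_q\cC$ are derived $p$-complete, and $\cC$ satisfies the hypotheses of \textup{(D3)}. For affine $U$, the standard cochain complex of $\cA(U)$ computes $R\Gamma(U,\cC)$.
\end{lemma}

\begin{proof}
Let $U=\spec Z$, $A=\cA(U)$ and $A_1=A/p$. The ring $A_1\otimes_\bk A_1^{op}$ is Azumaya over a regular ring. So $A_1$ has a finite resolution by finitely generated projective bimodules, and this localizes to a resolution of $\cA_1|_U$. Hence the stalk of $\cH^i\cC(M)$ at $x$ is $HH^i(A_1,M_x)$, and $H^i(U,\cC/p)=HH^i(A_1)$. Since $A_1$ is projective over $A_1\otimes_ZA_1^{op}$, the group $HH^i(A_1,M_x)$ is the centralizer of $A_1$ in $HH^i(Z,M_x)$. Now (i) follows from the Hochschild--Kostant--Rosenberg theorem and the fact that $M\mapsto M^\natural$ is a Morita equivalence.

The complex $\cC$ is complete because $\cA=R\varprojlim\cA_n$. The natural map $R\Gamma(U,\cC)\to R\mathrm{Hom}_{A^e}(A,A)$ is an isomorphism, since it is one modulo $p$ and both sides are complete. By (i) and the derived Nakayama lemma, both sides lie in degrees $[0,N]$. The sheaf $\cH^0(\cC)$ is the center of $\cA$, so it is torsion-free. By (D3), the cone of $L\eta_q\cC\to\cC$ is bounded with cohomology killed by a power of $p$. So $L\eta_q\cC$ is complete as well.
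\end{proof}

Identify $T_X$ with $\Omega^1_X$ by $\xi\mapsto\iota_\xi\omega$, and choose signs so that the Hochschild differential of $a\in\cA$ is $[a,-]$. The Bockstein map of $\cH^*(\cC/p)=\Omega^*_X$ is then a derivation of square zero sending $f$ to $df$. So it is the de Rham differential. By (D2) and the Cartier isomorphism,
\begin{equation}\label{second}
(L\eta_p\cC)/p\simeq\Omega^\bullet_X,\qquad \cH^*((L\eta_p\cC)/p)\simeq\Omega_X^*.
\end{equation}
In the second isomorphism a function $f$ corresponds to the class of $f^p$. Let $\beta'$ be the Bockstein map of $L\eta_p\cC$, viewed as a differential on $\Omega^*_X$.

To compute $\beta'$ for $p=2$ we use the operator $\theta_\xi=\iota_{\xi^2}+L_\xi\iota_\xi$ on forms, attached to a vector field $\xi$; compare \cite{BK,SV}. It commutes with $d$, because $L_{\xi^2}=L_\xi^2$. If $\iota_\xi\omega$ is closed, then $\theta_\xi\omega=\iota_{\xi^2}\omega$. Moreover,
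\begin{equation}\label{cartier}
C(\theta_\xi\alpha)=\iota_\xi C\alpha\quad\text{for closed }\alpha.
\end{equation}
Indeed, for closed $\alpha,\alpha'$ the Leibniz rule for $\theta_\xi(\alpha\alpha')$ holds up to the exact form $d(\iota_\xi\alpha\cdot\iota_\xi\alpha')$. So $\theta_\xi$ is a derivation of $\cH^*(\Omega_X^\bullet)$, and it suffices to note that $\theta_\xi(f\,df)=\xi(f)^2$.

Define an endomorphism $\Theta$ of $\Omega^1_X$ by $\Theta=\mathrm{id}$ for odd $p$, and by $\Theta(\iota_\xi\omega)=\iota_\xi(\omega-C\omega)$ for $p=2$.

\begin{lemma}\label{bock}
For every function $f$ we have $\beta'(f)=\Theta(df)$.
\end{lemma}

\begin{proof}
Let $s$ be a lift of $f$, and let $m_s$ be right multiplication by $s$. Then
$$\ad(s^p)=\sum_{k=1}^p\binom pk m_s^{p-k}\ad(s)^k,$$
and $\ad(s)^k$ is divisible by $p^k$. So $\partial=p^{-2}\ad(s^p)$ is a derivation of $\cA$ inducing the vector field $f^{p-1}\xi_f+p^{p-2}\xi_f^p$. In $\eta_p$ of the standard complex, the differential of $s^p$ is $p$ times the element $p\partial$. Hence $\beta'(f)$ is obtained by applying $C$ to the form corresponding to this vector field. For odd $p$ we get $C(f^{p-1}df)=df$. For $p=2$, formula \eqref{cartier} gives $C(f\,df+\theta_{\xi_f}\omega)=df+\iota_{\xi_f}C\omega$.
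\end{proof}

Next we construct a resolution of $\cA$ on which crystalline cohomology acts. As in \cite{BMS}, we use all coordinates at once to make the construction functorial. Let $U=\spec Z$ be an affine open set, let $A=\cA(U)$, and let $S\subset A$ be the preimage of $Z$. Write $x^{[m]}=x^m/m!$. Put
$$P=W[b_s:s\in S],\qquad J=\ker(P\to Z,\ b_s\mapsto\bar s).$$
Let $D\subset P[1/p]$ be the $P$-algebra generated by the $f^{[m]}$ with $f\in J$. Let $K=D\otimes_P\Omega^\bullet_{P/W}$ be its de Rham complex. Let $\varphi$ be the Frobenius lift on $P$ with $\varphi(b_s)=b_s^p$.

The divided power envelope of $J$ in $P/p^n$ is flat over $W_n$ \cite[3.32]{BO}, so it equals $D/p^n$. Hence the projection $\pi\colon K/p\to\Omega^\bullet_Z$ is a surjective quasi-isomorphism \cite[7.1]{BO}. Here and below, infinitely many variables are handled by a filtered colimit. Sending $b_s$ to the Teichm\"uller lift $[\bar s]$ defines a map of differential graded algebras $K\to W\Omega^\bullet_Z$. It is a quasi-isomorphism modulo $p$, because $W\Omega_Z^\bullet/p\to\Omega_Z^\bullet$ is a quasi-isomorphism \cite[I.3.15]{Il}.

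Now regard the $b_s$ as central variables over $A$ and put $t_s=s-b_s$. Let $R\subset A[b_s:s\in S][1/p]$ be the subring generated by $A$ and all the $t_s^{[m]}$. It contains $P$. Put
$$B=R\otimes_W\Lambda^\bullet(db_s:s\in S),\qquad \nabla=\sum_s db_s\,\partial/\partial b_s .$$

\begin{lemma}\label{envelope}
\textup{(i)} For any ordering of $S$, the ordered monomials $\prod t_s^{[m_s]}$ form a basis of $R$ as a left $A$-module. The ring $R/p$ is the divided power algebra $A_1\langle t_s\rangle$ in central variables.

\textup{(ii)} The map $A\to(B,\nabla)$ is a quasi-isomorphism of differential graded algebras.

\textup{(iii)} If $p$ is odd, then $D\subset R$. If $p=2$, then $\varphi(D)\subset R$.
\end{lemma}

\begin{proof}
Let $R'$ be a $p$-torsion-free $W$-algebra, let $s\in R'$ be central modulo $p$, and put $t=s-b$ for a central variable $b$. For $a\in R'$ we have
$$t^{[m]}a=\sum_{k=0}^m\frac{\ad(s)^k(a)}{k!}\,t^{[m-k]}.$$
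For $k\geq1$ the coefficient lies in $pR'$, as $v_p(k!)<k$. So $\bigoplus_mR't^{[m]}$ is a ring with reduction $(R'/p)\langle t\rangle$. Adjoining the variables one at a time proves (i). In the basis of (i), $B$ is a divided power de Rham complex with coefficients in $A$, which gives (ii).

Let $\fn$ be the kernel of the map $R\to A_1$ that kills all $t_s^{[m]}$ with $m\geq1$. It contains $p$ and $J$. If $p=2$ and $f\in J$, then $f\bmod 2$ lies in the divided power ideal of $Z\langle t_s\rangle$. So $\varphi(f)\equiv f^2\equiv0$ modulo $2R$, and therefore $\varphi(f)^{[m]}\in R$.

Let $p$ be odd, and let $x,y\in R$ be central modulo $p$. Modulo $p^2$, the commutator $[y,x]$ is central and has square zero. Thus, as in \cite{SV}, we have modulo $p^2$
\begin{align*}
(xy)^p&\equiv x^py^p+\tbinom p2[y,x](xy)^{p-1}\equiv x^py^p,\\
(x+y)^p&\equiv\sum_i\tbinom pi x^iy^{p-i}+\tbinom p2[y,x](x+y)^{p-2}\equiv\sum_i\tbinom pi x^iy^{p-i}.
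\end{align*}
A central element $x$ of $R$ lying in $\fn$ is a sum of an element of $pR$ and of products $a\,t_s^{[m]}$, with $m\geq1$ and $a$ central modulo $p$. We have $(t_s^{[m]})^p\in p\fn$ and $p^2R\subset p\fn$. So the congruences give $x^p\in p\fn$. Hence $x\mapsto x^p/p$ preserves the set of central elements of $R$ lying in $\fn$. For $f\in J$, the element $f^{[m]}$ is, up to a unit, a product of iterates of this operation applied to $f$. So it lies in $R$.
\end{proof}

The algebras $K$ and $B$ are functorial in $U$. Let $\cK$ and $\cB$ be the associated sheaves. Then $W\Omega^\bullet_X$ is the derived $p$-completion of $\cK$, and $\cB$ is a resolution of $\cA$ by $p$-torsion-free bimodules. Put $\cB'=(\cB,p\nabla)$. This is no longer a resolution, but the d\'ecalage does not see the difference. A general criterion of this kind appears in \cite{Bh}.

\begin{prop}\label{dec}
The map $L\eta_p\cC\to L\eta_p\cC(\cB')$ is an isomorphism.
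\end{prop}

\begin{proof}
The cone of $\cA\to\cB'$ is bounded below, with cohomology sheaves killed by $p$. So our map is an isomorphism after inverting $p$. By (D2), it remains to compare the Bockstein complexes.

We have $\cB'/p=\bigoplus_j(\cB^j/p)[-j]$. The extension $\cB'/p^2$ of this complex by itself is the Baer sum of $\bigoplus_j(\cB^j/p^2)[-j]$ and the termwise split extension defined by $\nabla$. Therefore the Bockstein complex of $\cC(\cB')$ is the total complex of the first quadrant double complex
$$E^{i,j}=\cH^i\cC(\cB^j/p).$$
Its differentials are the Bockstein maps of the $\cC(\cB^j)$ and the maps induced by $\nabla$. The complex $(\cB/p,\nabla)$ resolves $\cA_1$, and $\cO_X$ is central in it by Lemma \ref{envelope}(i). By Lemma \ref{hkr}(i), each row $E^{i,\bullet}$ is then a resolution of $\cH^i(\cC/p)$. So the map of Bockstein complexes is a quasi-isomorphism.
\end{proof}

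\begin{proof}[Proof of Theorem \ref{main}\textup{(a)}]
By Lemma \ref{envelope}(iii), $\cK$ is a subalgebra of $\cB$ commuting with $\cA$. This gives a multiplicative map
$$(\cK,pd)\to\sHom_{\cA^e}(\cA,\cB')\to\cC(\cB').$$
We have $\eta_p(\cK,pd)\simeq(\cK,d)$. Applying $L\eta_p$ and Proposition \ref{dec}, we obtain a multiplicative map $\Phi\colon\cK\to L\eta_p\cC$. The target is complete, so it suffices to show that $\Phi$ is an isomorphism modulo $p$.

Identify $\cH^*(\cK/p)$ with $\Omega^*_X$ by $\pi$ and the Cartier isomorphism. Then $\bar s$ corresponds to the class of $b_s^p$. Its Bockstein is the class of $b_s^{p-1}db_s$, which corresponds to $d\bar s$. By \eqref{second}, $\Phi$ induces an endomorphism of the graded ring $\Omega^*_X$.

This endomorphism is the identity in degree zero. Indeed, by (D2) the sheaf $\cH^0((L\eta_p\cC(\cB'))/p)$ embeds in $\cB^0/p$, and there $b_s^p=s^p$ because $t_s^p=0$. The endomorphism also commutes with Bockstein maps. So it sends $d\bar s$ to $\beta'(\bar s)$, which is $d\bar s$ by Lemma \ref{bock}. Hence it is the identity.
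\end{proof}

For part (b) we need finer divisibility, which we get by ordering monomials symmetrically. Put $\sym(x_1,\dots,x_n)=\frac1{n!}\sum_\sigma x_{\sigma(1)}\cdots x_{\sigma(n)}$. Let $w\colon P[1/p]\to A[1/p]$ be the $W$-linear map with
$$w(b_{s_1}\cdots b_{s_n})=\sym(s_1,\dots,s_n).$$
Let $J^{[a]}\subset D$ be the $P$-span of the products $f_1^{[m_1]}\cdots f_l^{[m_l]}$ with $f_i\in J$ and $\sum m_i\geq a$. Thus $J^{[a]}=D$ for $a\leq0$.

\begin{lemma}\label{symm}
If $p\geq5$ and $0\leq a\leq p-2$, then $w(J^{[a]})\subset p^aA$.
\end{lemma}

\begin{proof}
Put $c(m)=m-\lfloor m/(p-1)\rfloor$, a nondecreasing function of $m$. We will show that
\begin{equation}\label{estimate}
w(J^m)\subset p^{c(m)}A.
\end{equation}
This suffices, since $J^{[a]}\subset\sum_{m\geq a}J^m/m!$ and $c(m)-v_p(m!)\geq\min(m,p-2)$. The last inequality is clear for $m\leq2p-3$. For $m\geq 2p-2$ its left side is at least $m(1-\frac2{p-1})\geq2(p-3)\geq p-2$.

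We first expand $\sym$. Use the identity
$$\frac{d}{d\epsilon}\Big|_{\epsilon=0}e^{Y+\epsilon x}=\sum_{k\geq 0}\frac{\ad(Y)^k(x)}{(k+1)!}\,e^Y$$
with $x=x_1$ and $Y=\sum_{i\geq2}u_ix_i$, and take the coefficient of $u_2\cdots u_n$. By induction on $n$, $\sym(x_1,\dots,x_n)$ is a linear combination of products of iterated commutators, in each of which every $x_i$ occurs once. Since $v_p((k+1)!)\leq k/(p-1)$, a product with $k$ brackets in all has a coefficient of valuation at least $-\lfloor k/(p-1)\rfloor$. If the $x_i$ are central modulo $p$, that product lies in $p^kA$. In particular $w(P)\subset A$.

Suppose that \eqref{estimate} fails. Then $w(f)=p^ly$ with $f\in J^m$, $l<c(m)$ and $\bar y\neq0$. Choose a maximal ideal $\fm\subset Z$ with $\bar y\notin\fm A_1$. After a finite extension of $\bk$ and shrinking $U$, we may assume that $Z/\fm=\bk$ and that $\fm$ is generated by a regular sequence $\bar s_1,\dots,\bar s_N$ with $s_i\in S$.

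Give the $s_i$ weight $1$, give $p$ weight $2$, and give arbitrary elements of $A$ weight $0$. Let $A_{(j)}$ be the span of all products of weight at least $j$. We claim that
\begin{equation}\label{pbw}
A_{(j)}\cap pA=pA_{(j-2)}.
\end{equation}
Since $[s_i,A]\subset pA$, reordering gives $A_{(j)}=\sum_{|I|=j}As^I+pA_{(j-2)}$, where the $s^I$ are ordered monomials. The $\bar s_i$ form a regular sequence and $A_1$ is flat over $Z$. So the $A_1$-linear relations among the $\bar s^I$ with $|I|=j$ are generated by the relations $\bar s_i\,\bar s^{L+e_h}-\bar s_h\,\bar s^{L+e_i}=0$ with $|L|=j-1$. The corresponding differences in $A$ lie in $pA_{(j-1)}$. This proves \eqref{pbw}.

For every other $s\in S$, choose an affine-linear form $\ell_s$ over $W$ such that $s-\ell_s(s_1,\dots,s_N)\in A_{(2)}$. As coordinates on $P$ take the $b_{s_i}$, of weight $1$, and the $b_s-\ell_s(b_{s_1},\dots,b_{s_N})$, of weight $2$. Again give $p$ weight $2$. Reducing modulo $\fm^2$ shows that elements of $J$ have weight at least $2$. So $f$ has weight at least $2m$.

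The map $w$ sends a product of affine-linear forms to $\sym$ of their values. By the expansion above, $w(f)$ is therefore a sum of terms $p^{-e}z$, where
$$z\in A_{(2m)}\cap p^kA,\qquad e=\lfloor k/(p-1)\rfloor$$
for some $k\geq0$. If $k\leq m$, such a term lies in $A_{(2m-2e)}\subset A_{(2c(m))}$ by \eqref{pbw}. If $k\geq m$, it lies in $p^{c(k)}A\subset A_{(2c(m))}$. Thus $p^ly\in A_{(2c(m))}$, and \eqref{pbw} gives $y\in A_{(2)}$. This contradicts the choice of $\fm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(b)}]
Put $r=p-2$. Since $N$ is even and positive, we have $r>N$ and $p\geq5$. For $0\leq m\leq r$, let $\Fil^m\cK\subset\cK$ be the subcomplex given by $J^{[m-j]}\otimes_P\Omega^j_P$ in degree $j$. We will construct maps
$$\cK\xleftarrow{\ p^{-r}\varphi\ }\Fil^r\cK\xrightarrow{\ \rho_r\ }\cC$$
and show that both are isomorphisms modulo $p$. The theorem then follows by completion. The left map is the divided Frobenius of \cite[\S8]{BO}. It is defined because $\varphi(J)\subset pD$, $\varphi(db_s)\in p\,\Omega^1_P$ and $r<p$.

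Take central formal variables $u_s$, write $u\cdot t=\sum u_st_s$, and define $\tau_I$ by $e^{u\cdot t}=\sum_Iu^I\tau_I$. The $\tau_I$ form a left basis of $A[b_s:s\in S][1/p]$ over $A[1/p]$, and $\nabla\tau_I=-\sum_s\tau_{I-e_s}db_s$. Let $\cE_m$ be the complex of sheaves with differential $\nabla$ whose term of degree $j$ is associated with
$$U\longmapsto\bigoplus_Ip^{\max(m-|I|-j,\,0)}A\,\tau_I\otimes_W\Lambda^j(db_s).$$
We have $e^{u\cdot t}a=e^{\ad(u\cdot s)}(a)\,e^{u\cdot t}$, and $v_p(p^k/k!)\geq\min(k,m)$. Hence $\cE_m$ is a complex of bimodules. As a complex of left modules it is graded by $|I|+j$, and the summands of positive grade are acyclic. So $\cE_m$ is a resolution of $p^m\cA$.

The elements $u\cdot s$ and $u\cdot t$ commute, so $e^{u\cdot b}=e^{u\cdot s}e^{-u\cdot t}$. Comparing coefficients gives the Taylor formula
$$f=\sum_I(-1)^{|I|}\,w(\partial^If)\,\tau_I\qquad(f\in P[1/p]),$$
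where $\partial^I=\prod(\partial/\partial b_s)^{I_s}$. Since $\partial^IJ^{[a]}\subset J^{[a-|I|]}$, Lemma \ref{symm} shows that $\Fil^m\cK\subset\cE_m$. This subcomplex commutes with $\cA$, so we obtain maps
$$\rho_m\colon\Fil^m\cK\to\cC(\cE_m)\simeq\cC(p^m\cA)\simeq\cC .$$

We now compute modulo $p$, locally on $X$. Choose a smooth $p$-adic formal lift $\widetilde U$ of $U$ and a lift $P\to\cO(\widetilde U)$ of $P\to Z$. By the filtered Poincar\'e lemma \cite[7.2]{BO}, the resulting map from $\Fil^r\cK$ to the complex with terms $p^{r-j}\Omega^j_{\widetilde U}$ is a quasi-isomorphism modulo $p$. The latter complex has zero differential modulo $p$, as $r>N$. Thus $\cH^j(\Fil^r\cK/p)\simeq\Omega^j_X$. For $j\leq N$, the form $\alpha=\bar s_0\,d\bar s_1\cdots d\bar s_j$ corresponds to the class of
$$\gamma=p^{r-j}\,b_{s_0}\,db_{s_1}\cdots db_{s_j}.$$
The element $p^{-r}\varphi(\gamma)$ represents the inverse Cartier image of $\alpha$. So the left map is an isomorphism modulo $p$.

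For $m\geq1$ we have $p^mb_{s_0}\equiv p^ms_0$ modulo $p\cE_m$. So $\rho_m$ sends the class of $p^mb_{s_0}$ to $\bar s_0$. For $m<r$, right multiplication by $db_s$ is a map of bimodule complexes $\cE_m\to\cE_{m+1}[1]$. It defines a class in $\Ext^1(p^m\cA,p^{m+1}\cA)=HH^1(\cA)$ over $U$. Since $db_s=-\nabla t_s$ and $[t_s,a]=[s,a]$, this is the class of the derivation $\pm\frac1p\ad(s)$. Its reduction is $\pm d\bar s$. Starting from $m=r-j\geq1$ and multiplying $j$ times, we find $\rho_r(\gamma)=\pm\alpha$, with a sign depending only on $j$. So $\rho_r$ is an isomorphism modulo $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}\textup{(a)}]
Let $\psi$ act as $2^{-j}\varphi$ on $\cK^j$, so that $\psi(db_s)=b_s\,db_s$. By Lemma \ref{envelope}(iii), $\psi$ is a semilinear map of differential graded algebras $(\cK,4d)\to\cB'$ whose image commutes with $\cA$. As before, applying $L\eta_2$ and Proposition \ref{dec} gives a multiplicative map $g\colon(\cK,2d)\to L\eta_2\cC$. Applying $L\eta_2$ again gives $\Phi\colon\cK\to L\eta_4\cC$. The map in the theorem is the completion of $\Phi$.

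By (D2) and \eqref{second}, the reduction of $\Phi$ modulo $2$ is the map of differential graded algebras
$$\bar g\colon(\cK/2,d)\to(\Omega^*_X,\beta')$$
induced by $g$ on Bockstein complexes. Since $b_s^2=s^2$ in $\cB^0/2$, we have $\bar g(b_s)=\bar s$. Likewise $\bar g$ is the identity on $\bk$. The classes $f^{[m]}$ with $f\in J$ and $m\geq1$ are nilpotent, so $\bar g$ kills them. By Lemma \ref{bock}, $\bar g(db_s)=\Theta(d\bar s)$. Hence $\bar g=\Lambda^*\Theta\circ\pi$. As $\pi$ is a surjective quasi-isomorphism, the map in the theorem is an isomorphism if and only if
$$\Lambda^*\Theta\colon(\Omega^*_X,d)\to(\Omega^*_X,\beta')$$
is a quasi-isomorphism. This is certainly so if $\omega-C\omega$ is nondegenerate, since then $\Theta$ is invertible.

Conversely, suppose that $\Lambda^*\Theta$ is a quasi-isomorphism. In degree $N$ it is multiplication by $h^2$, where $h$ is the ratio of the Pfaffians of $\omega-C\omega$ and $\omega$. The derivation $\beta'$ is linear over the sheaf of squares in $\cO_X$. So $M=\cH^N(\Omega^*_X,\beta')$ is a coherent module over that sheaf, and $h^2M=M$. By Nakayama's lemma, the stalk of $M$ vanishes at any zero of $h$. But $M\simeq\cH^N(\Omega^\bullet_X)$ has no zero stalks. Hence $h$ is a unit.
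\end{proof}

The condition in Theorem \ref{two}(a) cannot be dropped even after inverting $2$. The relation $yx=-xy$ defines a quantization of the two-dimensional torus with $\omega=\frac{dx}x\wedge\frac{dy}y=C\omega$. Its center contains $W[x^{\pm2},y^{\pm2}]$, while $H^0_{\crys}(X/W)=W$.

\begin{proof}[Proof of Theorem \ref{two}\textup{(b)}]
Put $A=\cA(X)$, $H_n=HH^*(\cA_n)$ and $Z_n=H^0_n$. A tilde denotes a lift to $A$. Each $(H_n,d)$ is a graded commutative differential graded ring, and $H_1=\Omega^\bullet_Z$. The map $F$ is multiplicative, and the usual Bockstein identities hold (see \cite{T}):
$$FV=2,\quad FdV=d,\quad dF=2Fd,\quad Vd=2dV,\quad V(F(x)y)=xV(y).$$

For $u\in Z_n$, the class $du$ is represented by the derivation $\partial=2^{-n}\ad(\tilde u)$ of $A$. Let $\xi$ be the vector field that it induces on $X$. The form $\iota_\xi\omega=F^{n-1}du$ is closed. The element $\tilde u^2$ defines an element of $Z_{n+1}$, and $2^{-n-1}\ad(\tilde u^2)=\tilde u\,\partial-2^{n-1}\partial^2$. Therefore
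\begin{equation}\label{square}
Fd(\tilde u^2)=u\,du+V^{n-1}(\theta_\xi\omega).
\end{equation}

Suppose that isomorphisms $\phi_n\colon W_n\Omega^*_Z\to H_n$ as in the theorem exist. Let $x\in Z$, write $x=\phi_1(x')$, and put $v=\phi_2[x']$. Then $Fv=x^2$, so $v=\tilde x^2+Vz$ for some $z\in Z$. The relation $Fd[x']=x'dx'$ gives $Fdv=x\,dx$. By \eqref{square}, this means that $\theta_{\xi_x}\omega=dz$. By \eqref{cartier}, $\iota_{\xi_x}C\omega=0$. As $x$ is arbitrary, $C\omega=0$. So $\omega$ is locally exact, and hence exact because $X$ is affine.

Conversely, let $\omega=d\lambda$, and put $Q(x)=\theta_{\xi_x}\lambda$ for $x\in Z$. Stewart and Vologodsky \cite[Theorem 2]{SV} proved that
$$\phi_n(x_1,\dots,x_n)=\sum_{i=1}^{n-1}2^{i-1}\bigl(\tilde x_i^2+2\widetilde{Q(x_i)}\bigr)^{2^{n-1-i}}+2^{n-1}\tilde x_n$$
defines a ring isomorphism $W_n(Z)\to Z_n$. These maps visibly commute with $V$. They commute with $F$, as one checks on Teichm\"uller elements and on the image of $V$. To extend them to forms we need two identities.

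First, $(du)^2=0$ for $u\in Z_n$. In the notation above, $\iota_{\xi^2}\omega=\theta_\xi\omega=dy$ with $y=\theta_\xi\lambda$. So $\partial^2$ agrees modulo $2$ with $\frac12\ad(\tilde y)$ plus an inner derivation. Thus $\partial^2=\partial'+2\mu$, where $\partial'$ is a derivation of $A$ and $\mu$ is a cochain. The Hochschild coboundary of $\partial^2$ is $\pm2\,\partial\cup\partial$. So $\partial\cup\partial$ is the coboundary of $\pm\mu$.

Second, $Fd\phi_{n+1}[x]=\phi_n[x]\,d\phi_n[x]$ for $x\in Z$. For $n=1$ this follows from \eqref{square}, since $\phi_2[x]=\tilde x^2+VQ(x)$ and $\theta_{\xi_x}\omega=dQ(x)$. For $n\geq2$ we have $\phi_{n+1}[x]=\tilde u^2$ with $u=\phi_n[x]$. The last term of \eqref{square} is then $V^{n-1}dy=2^{n-1}dV^{n-1}y$. It vanishes because $2V^{n-1}y=0$.

By the first identity, $\phi_n$ extends to a map of differential graded rings from the de Rham complex of $W_n(Z)$ to $H_n$. By Illusie's construction \cite[I.1.3]{Il}, $W_{n+1}\Omega^\bullet_Z$ is the quotient of the de Rham complex of $W_{n+1}(Z)$ by the differential graded ideal generated by the following elements:
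\begin{itemize}
\item $\sum Va_0\,dVa_1\cdots dVa_i$, whenever $\sum a_0\,da_1\cdots da_i=0$ in $W_n\Omega^i_Z$;
\item $Va\,d[x]-V([x]a)\,dV[x]$, for $a\in W_n(Z)$ and $x\in Z$.
\end{itemize}
The Bockstein identities give $V(a_0\,da_1\cdots da_i)=Va_0\,dVa_1\cdots dVa_i$ in $H_{n+1}$. So, by induction on $n$, the elements of the first kind map to zero. Those of the second kind map to zero by the second identity and the formula $Va\cdot dv=V(a\,Fdv)$. We obtain maps $\phi_n\colon W_n\Omega^\bullet_Z\to H_n$ commuting with $d$ and $V$. They commute with $F$, since they do so on the generators $W_{n+1}(Z)$, $d[x]$ and $dVa$.

Finally, we argue as in \cite{T}. The sequence $0\to A/2\to A/2^{n+1}\to A/2^n\to0$ gives exact sequences
$$H_n^{i-1}\xrightarrow{F^{n-1}d}H_1^i\xrightarrow{V^n}H^i_{n+1}\xrightarrow{F}H^i_n\xrightarrow{F^{n-1}d}H_1^{i+1}.$$
The same sequences for de Rham--Witt forms are exact, by the isomorphisms $F^n\colon W_n\Omega^i_Z\simeq H^i(W\Omega^\bullet_Z/2^n)$ of \cite[III.1.4]{IR}. Since $\phi_1$ is the identity, induction and the five lemma finish the proof.
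\end{proof}

Let $Y$ be smooth over $W$, with reductions $Y_n$, and let $Y_1'$ be the Frobenius twist of $Y_1$. The crystalline differential operators $\cD_{Y_1}$ form an Azumaya algebra over $T^*Y_1'$ \cite{BMR}. The bracket induced by $\cD_Y$ on its center is, up to sign, the standard one; see \cite[\S1.4]{SV}. So $\cD_Y$ localizes to a quantization of $T^*Y_1'$.

\begin{cor}
Let $\cA$ be this quantization of $X=T^*Y_1'$.
\begin{enumerate}
\item[(i)] For every $p$, the rings $HH^*(\cA)[1/p]$ and $H^*_{\crys}(X/W)[1/p]$ are isomorphic.
\item[(ii)] If $p>2\dim Y_1+1$, then $HH^i(\cA_n)\simeq H^i_{\crys}(X/W_n)$ for all $i,n$.
\item[(iii)] If $Y$ is affine, then $HH^*(\cD_{Y_n})\simeq W_n\Omega^*_X$ also for $p=2$.
\end{enumerate}
\end{cor}

\begin{proof}
The symplectic form is exact, so $C\omega=0$. Apply Theorems \ref{main} and \ref{two} together with (D1).
\end{proof}

We now show that the d\'ecalage in Theorem \ref{main}(a) is necessary. The essential input is Petrov's example of a liftable variety whose de Rham complex does not decompose.

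\begin{theorem}\label{counter}
Let $\bk=\overline{\mathbb F}_p$, with $p$ arbitrary. There is a symplectic variety $X$ of dimension $2p+2$ with two quantizations $\cA,\cA'$ such that $\cC'/p$ is isomorphic neither to $\cC/p$ nor to $\Omega^\bullet_X$ in the derived category of abelian sheaves. Here $\cC'$ is the Hochschild complex of $\cA'$. In particular, $\cC'$ is isomorphic neither to $\cC$ nor to $W\Omega^\bullet_X$.
\end{theorem}

\begin{proof}
By \cite[Theorems 1.1 and 1.2]{Pe}, there is a smooth projective variety $Y_1$ of dimension $p+1$, with a lift $Y$ over $W$, having two properties. First, $\dim H^p_{dR}(Y_1)<\sum_{i+j=p}\dim H^j(Y_1,\Omega^i)$. Second, $\tau_{\leq p}\Omega^\bullet_{Y_1}$ is the direct sum of the $\Omega^i_{Y_1'}[-i]$ for $0<i<p$ and an extension of $\Omega^p_{Y_1'}[-p]$ by $\cO_{Y_1'}$. Consequently the connecting map $H^0(Y_1',\Omega^p)\to H^{p+1}(Y_1',\cO)$ is nonzero. So there is a nonzero class $\kappa\in H^{p+1}(Y_1',\cO)$ that vanishes in $H^{p+1}_{dR}(Y_1)$.

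Let $X=T^*Y_1'$, with projection $\nu\colon X\to Y_1'$. Let $\cA$ be the quantization defined by $\cD_Y$. Let $\cA'$ be the localization of the algebra of differential operators on the Frobenius twist of $Y$ generated by functions and $p$ times vector fields. Then $\cA'_1=\cO_X$. After multiplying the fibers by $-1$ if necessary, $\cA$ and $\cA'$ induce the same bracket. For a complex $M$ in nonnegative degrees, consider the natural map
$$\varepsilon_M\colon H^{p+1}(X,\cH^0M)\to H^{p+1}(X,M).$$
We show that it is injective for $M=\cC'/p$, but not for the other two complexes.

Forgetting the right module structure gives a map
$$\cC'/p\to R\sHom_{\cO_X}(\cO_X,\cO_X)=\cO_X,$$
which is a retraction of $\cH^0(\cC'/p)\to\cC'/p$. So $\varepsilon_{\cC'/p}$ is injective.

The schemes $Y_1$ and $Y_1'$ are isomorphic, and $\nu$ has a section. So $\kappa$ pulls back to a nonzero element of the kernel of $\varepsilon_{\Omega^\bullet_X}$.

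Finally, consider the following three exact functors. The first sends an $\cO_{Y_1'}$-module to its Frobenius pullback, a left $\cD_{Y_1}$-module. The second sends a left $\cD_{Y_1}$-module $M$ to the bimodule $M\otimes_{\cO_{Y_1}}\cD_{Y_1}$. The third localizes a $\cD_{Y_1}$-bimodule to an $\cA_1$-bimodule on $X$. Their composite is $\mathcal F\mapsto\nu^*\mathcal F\otimes_{\cO_X}\cA_1$. Passing to $\Ext$ groups, we see that $\varepsilon_{\cC/p}\circ\nu^*$ factors as
$$H^{p+1}(Y_1',\cO)\to\Ext^{p+1}_{\cD_{Y_1}}(\cO,\cO)=H^{p+1}_{dR}(Y_1)\to HH^{p+1}(\cA_1).$$
So the nonzero class $\nu^*\kappa$ lies in the kernel of $\varepsilon_{\cC/p}$.
\end{proof}

Three questions are not settled here. We do not know whether Theorem \ref{main}(b) holds for $p-1\leq N\leq2p$, or whether its isomorphism can be chosen multiplicative. Nor do we know whether $L\eta_4$ can be replaced by $L\eta_2$ in Theorem \ref{two}(a) when $\omega-C\omega$ is nondegenerate.

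\end{document}
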